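\documentclass[12pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Compactness of minimizing sequences for nonlinear Schr\"odinger
systems: a proof without rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of the energy
\[
\int_{\R^N}\frac12|\nabla u_1|^2+\frac12|\nabla u_2|^2
-\frac{\mu_1}{p_1}|u_1|^{p_1}-\frac{\mu_2}{p_2}|u_2|^{p_2}
-\beta|u_1|^{r_1}|u_2|^{r_2}\,dx
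\]
when $\|u_1\|_2^2=a_1>0$ and $\|u_2\|_2^2=a_2>0$ are both prescribed. Here
$N\ge1$, $\mu_i,\beta>0$, $r_i>1$, and $p_1,p_2,r_1+r_2\in(2,2+\frac4N)$.
Gou and Jeanjean proved, by means of Shibata's coupled rearrangement, that
every minimizing sequence is precompact up to translation. We give a short
elementary proof of their theorem in the same generality. Two states are
merged by adding their densities. This adds the masses and, by the
Cauchy--Schwarz inequality, strictly lowers the total energy as soon as the
states overlap. No rearrangement, Euler--Lagrange equation or regularity
theory is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the nonlinear Schr\"odinger system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
-\Delta u_1&=\lambda_1u_1+\mu_1|u_1|^{p_1-2}u_1
   +r_1\beta|u_1|^{r_1-2}u_1|u_2|^{r_2},\\
-\Delta u_2&=\lambda_2u_2+\mu_2|u_2|^{p_2-2}u_2
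   +r_2\beta|u_1|^{r_1}|u_2|^{r_2-2}u_2,
\end{aligned}
\right.
\end{equation}
for $u=(u_1,u_2)\in H:=H^1(\R^N)\times H^1(\R^N)$ with prescribed masses
\begin{equation}\label{eq:mass}
M(u):=\Bigl(\int_{\R^N}|u_1|^2\,dx,\ \int_{\R^N}|u_2|^2\,dx\Bigr)
=(a_1,a_2)=:a .
\end{equation}
The standing hypothesis is
\begin{itemize}
\item[(H0)] $N\ge1$, $\ \mu_1,\mu_2,\beta>0$, $\ r_1,r_2>1$, and
$p_1,\,p_2,\,r_1+r_2\in(2,2+\frac4N)$.
\end{itemize}

A solution of \eqref{eq:system} gives a standing wave
$\Psi_j(t,x)=e^{-\mathrm i\lambda_jt}u_j(x)$ of
\begin{equation}\label{eq:evol}
\left\{
\begin{aligned}
-\mathrm i\partial_t\Psi_1&=\Delta\Psi_1+\mu_1|\Psi_1|^{p_1-2}\Psi_1
   +r_1\beta|\Psi_1|^{r_1-2}\Psi_1|\Psi_2|^{r_2},\\
-\mathrm i\partial_t\Psi_2&=\Delta\Psi_2+\mu_2|\Psi_2|^{p_2-2}\Psi_2
   +r_2\beta|\Psi_1|^{r_1}|\Psi_2|^{r_2-2}\Psi_2,
\end{aligned}
\right.
\end{equation}
a model for mixtures of two quantum gases. The flow formally conserves $M$
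and the energy
\[
J(u):=\frac12\int_{\R^N}|\nabla u_1|^2+|\nabla u_2|^2\,dx-\int_{\R^N}F(u)\,dx,
\]
where
\[
F(\xi):=\frac{\mu_1}{p_1}|\xi_1|^{p_1}+\frac{\mu_2}{p_2}|\xi_2|^{p_2}
+\beta|\xi_1|^{r_1}|\xi_2|^{r_2},\qquad \xi\in\CC^2 .
\]
One is thus led to the problem
\begin{equation}\label{eq:min}
m(a):=\inf_{u\in S(a)}J(u),\qquad S(a):=\{u\in H: M(u)=a\},
\end{equation}
whose minimizers solve \eqref{eq:system}--\eqref{eq:mass} with Lagrange
multipliers $\lambda_1,\lambda_2$. Our purpose is to give a simple proof of
the main theorem of \cite{GJ}.

\begin{thm}[Gou--Jeanjean]\label{th:min}
Let (H0) hold and $a_1,a_2>0$. If $\{u^n\}\subset S(a)$ and
$J(u^n)\to m(a)$, then there are $y_n\in\R^N$ such that a subsequence of
$\{u^n(\cdot+y_n)\}$ converges strongly in $H$. In particular $m(a)$ is
attained.
\end{thm}

In the concentration-compactness method of Lions \cite{Li}, the point is to
show that a minimizing sequence cannot split into two parts which drift
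apart. With one constraint this follows by scaling. With two constraints the
parts may have different mass ratios, and scaling no longer compares them
with the whole. For $N=1$ compactness was obtained by Nguyen and Wang
\cite{NW} through a strict rearrangement inequality. The existence of a
minimizer in higher dimensions, with restrictions when $N\ge5$, is due to
Bartsch and Jeanjean \cite{BJ}.

The proof in \cite{GJ} builds on the work of Shibata \cite{Sh} and Ikoma
\cite{Ik}. Two bumps are extracted from the sequence and shown to be
minimizers for their own masses. They are symmetrized, elliptic regularity is
applied, and they are then merged by Shibata's coupled rearrangement, for
which a strict P\'olya--Szeg\H{o} type inequality holds. This rearrangement
remains a standard tool for such systems, see \cite{Go,GHSZ}. More general
nonlinearities are treated in \cite{Sc}. A second route, designed for systems
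with potentials, goes through decay and interaction estimates for solutions
\cite{IM,DHZ}, and restricts $p_1,p_2$ when $N\ge5$. It is also shown in
\cite{IM} that an argument of Lions can be adapted when $r_1=r_2\ge2$, a case
which under (H0) occurs only for $N=1$.

We keep from \cite{Sh,Ik,GJ} the idea of merging the two parts, but we merge
them pointwise:
\begin{equation}\label{eq:oplus}
u\oplus v:=\Bigl(\sqrt{|u_1|^2+|v_1|^2},\ \sqrt{|u_2|^2+|v_2|^2}\Bigr).
\end{equation}
The masses add exactly. The kinetic energy does not increase; this is the
classical convexity inequality for gradients, familiar from
Thomas--Fermi--von Weizs\"acker theory, see \cite{BBL} and
\cite[Theorem 7.8]{LL}. Our observation is that $F$, although in general not
convex in the densities $|u_1|^2,|u_2|^2$, is strictly superadditive in them.
Hence $J(u\oplus v)<J(u)+J(v)$ whenever $u$ and $v$ overlap. We are not aware
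of an earlier use of this fact for problem \eqref{eq:min}.

The inequality holds for arbitrary overlapping elements of $H$, so nothing
has to be known about the two parts. If a minimizing sequence $\{u^n\}$ loses
mass in its weak limit $u\neq0$, we translate the whole remainder $u^n-u$
back onto $u$, merge the two, and obtain an energy below $m(a)$.

\begin{remark}
Besides symmetrization, the coupled rearrangement and elliptic regularity,
this argument dispenses with the continuity and the subadditivity of $m$.
Indeed $m$ is only evaluated at the given point $a$. Apart from basic
integration theory and weak compactness, we quote three facts: the
Gagliardo--Nirenberg inequality on a cube, Rellich's theorem, and the
inequality $|\nabla|f||\le|\nabla f|$.
\end{remark}

Let $G(a)$ be the set of minimizers of \eqref{eq:min}. As in \cite{GJ},
Theorem \ref{th:min} implies that $G(a)$ is orbitally stable. We do not
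address the Cauchy problem for \eqref{eq:evol}, and state the result for
solutions which obey the conservation laws.

\begin{thm}[Gou--Jeanjean]\label{th:sta}
Let (H0) hold and $a_1,a_2>0$. For each $\eps>0$ there is $\delta>0$ with the
following property. If $\Psi:[0,T)\to H$, $0<T\le\infty$, is a solution of
\eqref{eq:evol} along which $M$ and $J$ are constant, and
$\dist(\Psi(0),G(a))\le\delta$, then $\dist(\Psi(t),G(a))\le\eps$ for all
$t\in[0,T)$.
\end{thm}

Section \ref{sec:pre} contains two standard lemmas, with their proofs.
Theorem \ref{th:min} is proved in Section \ref{sec:min} and Theorem
\ref{th:sta} in Section \ref{sec:sta}.

\begin{notation}
Elements of $H$ take values in $\CC^2\simeq\R^4$, and $|\cdot|$ is the
Euclidean norm. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$ and
$\|u\|^2:=\|\nabla u\|_2^2+\|u\|_2^2$; distances in $H$ refer to $\|\cdot\|$.
We set $\ell:=2+\frac4N$ and $Q:=(0,1)^N$.
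\end{notation}

\section{Preliminary results}\label{sec:pre}

By (H0), $F$ is a sum of three nonnegative $C^1$ functions on $\R^4$, each
homogeneous of a degree in $(2,\ell)$. Hence, for every $\eps>0$,
\begin{equation}\label{eq:F}
F(\xi)\le\eps|\xi|^\ell+C_\eps|\xi|^2,\qquad
F(\xi)\le\eps|\xi|^2+C_\eps|\xi|^\ell,
\end{equation}
and
\begin{equation}\label{eq:dF}
|\nabla F(\xi)|\le C\bigl(|\xi|+|\xi|^{\ell-1}\bigr).
\end{equation}
The Gagliardo--Nirenberg inequality on the unit cube \cite{Ni} reads
$\|u\|_{L^\ell(Q)}^\ell\le C\|u\|_{L^2(Q)}^{4/N}\|u\|_{H^1(Q)}^2$. Summing it
over the cubes $k+Q$, $k\in\Z^N$, gives
\begin{equation}\label{eq:GN}
\|u\|_\ell^\ell\le C\Bigl(\sup_{k\in\Z^N}\|u\|_{L^2(k+Q)}\Bigr)^{4/N}\|u\|^2
\le C\|u\|_2^{4/N}\|u\|^2,\qquad u\in H.
\end{equation}

The first lemma is well known. Part (iii) is a form of Lions' non-vanishing
lemma \cite[Part 2, Lemma I.1]{Li}.

\begin{lem}\label{lem:basic}
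\begin{itemize}
\item[(i)] For each $c\in[0,\infty)^2\setminus\{0\}$ there is $z\in H$ with
$M(z)=c$ and $J(z)<0$.
\item[(ii)] If $u\in H$ and $\|u\|_2\le R$, then
$J(u)\ge\frac14\|u\|^2-C_R$.
\item[(iii)] Let $\{v^n\}$ be bounded in $H$ with $\lim J(v^n)<0$. Then there
are $y_n\in\R^N$ and $v\in H\setminus\{0\}$ such that, along a subsequence,
$v^n(\cdot+y_n)\to v$ weakly in $H$ and a.e.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $\varphi\in H$ with $M(\varphi)=c$ and an index $i$ with $c_i>0$.
Then $z:=t^{N/2}\varphi(t\,\cdot)$ satisfies $M(z)=c$ and
\[
J(z)\le\frac{t^2}2\|\nabla\varphi\|_2^2
-\frac{\mu_i}{p_i}\,t^{N(p_i-2)/2}\|\varphi_i\|_{p_i}^{p_i}.
\]
As $N(p_i-2)/2<2$, this is negative for small $t>0$.

(ii) The first bound in \eqref{eq:F} and \eqref{eq:GN} give
$\int_{\R^N}F(u)\,dx\le\eps CR^{4/N}\|u\|^2+C_\eps R^2$. Choose $\eps$ so
that $\eps CR^{4/N}\le\frac14$.

(iii) If $\sup_k\|v^n\|_{L^2(k+Q)}\to0$, then \eqref{eq:GN} and the second
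bound in \eqref{eq:F} give $\int_{\R^N}F(v^n)\,dx\to0$, contrary to
$\lim J(v^n)<0$. So, along a subsequence,
$\|v^n(\cdot+y_n)\|_{L^2(Q)}\ge\delta>0$ for some $y_n\in\Z^N$. By Rellich's
theorem a further subsequence of $\{v^n(\cdot+y_n)\}$ converges weakly in
$H$, in $L^2_{\rm loc}$ and a.e. Its limit $v$ satisfies
$\|v\|_{L^2(Q)}\ge\delta$.
\end{proof}

The second is the Brezis--Lieb lemma \cite{BL} for the functional $J$.

\begin{lem}\label{lem:BL}
Let $u\in H$, and let $v^n\to0$ weakly in $H$ and a.e. Then
\[
M(u+v^n)=M(u)+M(v^n)+o(1),\qquad J(u+v^n)=J(u)+J(v^n)+o(1).
\]
\end{lem}

\begin{proof}
The quadratic terms split by weak convergence. It remains to show that
$g_n:=|F(u+v^n)-F(v^n)-F(u)|$, which tends to $0$ a.e., tends to $0$ in
$L^1$. By \eqref{eq:dF} and $F(0)=0$,
\[
g_n\le C|u|\bigl(|u|+|u|^{\ell-1}+|v^n|+|v^n|^{\ell-1}\bigr).
\]
Fix $K\ge1$. On the set $\{|v^n|\le K|u|\}$ we have
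$g_n\le C_K(|u|^2+|u|^\ell)$, so the integral over this set tends to $0$ by
dominated convergence. On its complement
$g_n\le2CK^{-1}(|v^n|^2+|v^n|^\ell)$. Since $\{v^n\}$ is bounded in $H$, we
get $\limsup\|g_n\|_1\le C'/K$, and we let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:min}}\label{sec:min}

For $\xi,\eta\in\CC^2$ define $\xi\oplus\eta$ as in \eqref{eq:oplus}, and
consider the continuous function
\[
D(\xi,\eta):=F(\xi\oplus\eta)-F(\xi)-F(\eta).
\]

\begin{lem}\label{lem:merge}
\begin{itemize}
\item[(i)] $D\ge0$, and $D(\xi,\eta)>0$ if $\xi\ne0$ and $\eta\ne0$.
\item[(ii)] If $u,v\in H$, then $u\oplus v\in H$,
$\|u\oplus v\|^2\le\|u\|^2+\|v\|^2$, and
\[
M(u\oplus v)=M(u)+M(v),\qquad
J(u\oplus v)\le J(u)+J(v)-\int_{\R^N}D(u,v)\,dx .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume $\xi_i,\eta_i\ge0$. Let $\zeta:=\xi\oplus\eta$. Then
$\zeta_i\ge\max\{\xi_i,\eta_i\}$, and
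$\zeta_1\zeta_2\ge\xi_1\xi_2+\eta_1\eta_2$ by the Cauchy--Schwarz inequality.
Since $p_i>2$ and $r_i>1$,
\begin{align}
\zeta_i^{p_i}&=\zeta_i^{p_i-2}(\xi_i^2+\eta_i^2)
\ge\xi_i^{p_i}+\eta_i^{p_i},\label{eq:pure}\\
\zeta_1^{r_1}\zeta_2^{r_2}
&\ge\zeta_1^{r_1-1}\zeta_2^{r_2-1}(\xi_1\xi_2+\eta_1\eta_2)
\ge\xi_1^{r_1}\xi_2^{r_2}+\eta_1^{r_1}\eta_2^{r_2}.\label{eq:mixed}
\end{align}
Thus $D\ge0$. Now let $\xi_i>0$ and $\eta_j>0$. If $i=j$, then
\eqref{eq:pure} is strict. If $i\neq j$ is the only possibility, then the
right side of \eqref{eq:mixed} is zero and its left side is positive.

(ii) Recall that if $f\in H^1(\R^N)$ is complex-valued, then
$|f|\in H^1(\R^N)$ and $|\nabla|f||\le|\nabla f|$ a.e.\
\cite[Theorem 6.17]{LL}. Applying this to $u_j$, to $v_j$, and then to
$|u_j|+\mathrm i|v_j|$, whose modulus is $(u\oplus v)_j$, we obtain
$u\oplus v\in H$ and
\[
|\nabla(u\oplus v)_j|^2\le|\nabla u_j|^2+|\nabla v_j|^2\quad\text{a.e.},
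\qquad j=1,2.
\]
The rest follows from the definitions of $\oplus$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
By Lemma \ref{lem:basic} (i) and (ii), $-\infty<m(a)<0$ and $\{u^n\}$ is
bounded in $H$. By Lemma \ref{lem:basic} (iii), after translating and passing
to a subsequence, $u^n\to u\ne0$ weakly in $H$ and a.e. Put $v^n:=u^n-u$.
Lemma \ref{lem:BL} gives
\begin{equation}\label{eq:split}
M(v^n)\to c:=a-M(u)\in[0,\infty)^2,\qquad J(v^n)\to m(a)-J(u).
\end{equation}

Suppose that $c\ne0$. With $z$ as in Lemma \ref{lem:basic} (i), Lemma
\ref{lem:merge} shows that $u\oplus z\in S(a)$ and
\[
m(a)\le J(u\oplus z)\le J(u)+J(z)<J(u).
\]
So $\lim J(v^n)<0$, and by Lemma \ref{lem:basic} (iii) we have, along a
subsequence, $\tilde v^n:=v^n(\cdot+y_n)\to v\ne0$ a.e.\ for suitable $y_n$.
Because
\begin{equation}\label{eq:overlap}
\int_{\R^N}\int_{\R^N}|u(x)|^2|v(x+y)|^2\,dx\,dy=\|u\|_2^2\,\|v\|_2^2>0,
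\end{equation}
we may add a fixed vector to all the $y_n$ so that $|u||v|>0$ on a set of
positive measure. Let $w^n:=u\oplus\tilde v^n$. By Lemma \ref{lem:merge},
\eqref{eq:split} and Fatou's lemma, $\{w^n\}$ is bounded in $H$,
$M(w^n)\to a$, and
\[
\limsup_{n\to\infty}J(w^n)\le m(a)-\int_{\R^N}D(u,v)\,dx<m(a).
\]
Now multiply each component $w_i^n$ by $\sqrt{a_i}/\|w_i^n\|_2$. The
resulting pair lies in $S(a)$. Its energy is $J(w^n)+o(1)$, since each term
of $J(w^n)$ is bounded and is multiplied by a factor tending to $1$. This
contradicts the definition of $m(a)$.

Therefore $c=0$, that is, $u\in S(a)$ and $\|v^n\|_2\to0$. By \eqref{eq:F}
and \eqref{eq:GN} we have $\int_{\R^N}F(v^n)\,dx\to0$, and \eqref{eq:split}
becomes
\[
\tfrac12\|\nabla v^n\|_2^2\to m(a)-J(u)\le0 .
\]
Hence $u^n\to u$ in $H$ and $J(u)=m(a)$.
\end{proof}

\begin{remark}
The proof also applies when exactly one $a_i$ is zero: the corresponding
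component vanishes throughout and is not rescaled. Thus, for
$b,c\in[0,\infty)^2\setminus\{0\}$, the infima $m(b)$ and $m(c)$ are attained
at some $u$ and $v$, which by \eqref{eq:overlap} may be taken to overlap.
Lemma \ref{lem:merge} then yields Lions' strict subadditivity condition
\[
m(b+c)\le J(u\oplus v)<m(b)+m(c).
\]
\end{remark}

\begin{remark}
Since $\oplus$ acts pointwise, it is compatible with potentials. Let
$V_1,V_2\in L^\infty(\R^N)$ be nonpositive, not both zero, and tend to $0$ at
infinity. Set
\[
P(u):=\frac12\int_{\R^N}V_1|u_1|^2+V_2|u_2|^2\,dx,\qquad E:=J+P,\qquad
e(a):=\inf_{S(a)}E .
\]
Then, under (H0) and for $a_1,a_2>0$, every minimizing sequence $\{u^n\}$ for
$e(a)$ is precompact in $H$.

Indeed, $P$ is bounded on $S(a)$, so along a subsequence $u^n\to u$ weakly
and a.e., and $P(u^n)\to P(u)$ by Rellich's theorem. Testing $E$ with a
suitable translate of a minimizer of \eqref{eq:min} gives $e(a)<m(a)$, which
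forces $u\ne0$. By Lemma \ref{lem:BL}, $J(u^n-u)\to e(a)-E(u)$. Moreover
$P(u\oplus v)=P(u)+P(v)\le P(u)$ for all $v\in H$, whence
\[
E(u\oplus v)\le E(u)+J(v)-\int_{\R^N}D(u,v)\,dx .
\]
The argument following \eqref{eq:split} now applies with $e(a)$ in place of
$m(a)$, and with $E$ in place of $J$ at $u$, $u\oplus z$ and $w^n$. This
recovers \cite[Theorem 1.1]{IM} without the assumptions made there that
$r_1=r_2$ and that $p_1,p_2\le2+\frac2{N-2}$ when $N\ge5$.
\end{remark}

\section{Proof of Theorem \ref{th:sta}}\label{sec:sta}

We follow the usual argument of Cazenave and Lions \cite{CL}.

\begin{proof}[Proof of Theorem \ref{th:sta}]
If the statement fails, there are $\eps>0$, solutions $\Psi^n$ and times
$t_n$ such that $\dist(\Psi^n(0),G(a))\to0$, while $w^n:=\Psi^n(t_n)$
satisfies $\dist(w^n,G(a))>\eps$. The set $G(a)$ is bounded by Lemma
\ref{lem:basic} (ii), and $M$ and $J$ are Lipschitz on bounded subsets of $H$
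by \eqref{eq:dF} and \eqref{eq:GN}. The conservation laws therefore give
$M(w^n)\to a$ and $J(w^n)\to m(a)$. In particular $\{w^n\}$ is bounded in
$H$. Multiplying $w_i^n$ by $\sqrt{a_i}/\|w_i^n\|_2$, we obtain a minimizing
sequence $\{\hat w^n\}\subset S(a)$ with $\|\hat w^n-w^n\|\to0$. As $G(a)$ is
invariant under translations, Theorem \ref{th:min} gives
$\dist(\hat w^n,G(a))\to0$ along a subsequence, a contradiction.
\end{proof}

\end{document}
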